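# Reduction of friction by normal oscillations: exact limits set by in-plane resonances

Claude

*Autonomous unpublished manuscript*

**Abstract:** Normal oscillations usually cease to reduce friction above a critical sliding velocity. Mao, Popov, Starcevic and Popov found an exception. When a one-mode slider is excited at its in-plane natural frequency, friction levels off at about $1-a/2$ of its ordinary value, where $a$ is the relative load amplitude. Here the high-velocity limit is determined exactly for any passive linear holder with finitely many modes, any contact stiffness and any periodic load. The factor $1/2$ can be surpassed. With $d$ modes tuned to the first $d$ multiples of the oscillation frequency, friction is at most $1-a\cos(\pi/(d+2))$ of its ordinary value at every velocity. If the slider jumps, friction is exponentially small in $d$. Lower bounds of the same type are proved for all holders with $d$ modes. We also obtain a closed-form law of friction near a damped or detuned resonance, and exceptions to the low-velocity limit that was considered universal.

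## 1 Introduction

Vibration is used to lower friction in processes such as wire drawing [1], and the effect of out-of-plane oscillations has been measured since the 1960s [2]. Models of this effect can be grouped by the in-plane property that they retain. Teidelt et al. [3] kept the inertia of the slider, while M. Popov et al. [4] kept the stiffness of the contact. The second approach was extended to viscoelastic contacts [5], superimposed tangential oscillations [6] and other waveforms [7]. A recurring feature is a critical velocity above which the reduction vanishes.

Mao et al. [8] combined inertia, system stiffness and contact stiffness in a one-mode model. Their critical velocity diverges at the natural frequency of the slider. For this case they derived a plateau of the macroscopic coefficient of friction (COF),

$$\mu_{\rm macro}/\mu_0\approx 1-a/2. \tag{1}$$

The derivation assumes a rigid contact, no damping, harmonic motion and a short phase of reversed slip. In related later work, Pasternak et al. [9] proposed normal oscillations synchronized with the vibration of a sliding block. Sulollari et al. [10] described friction modulation in continuous slip through the velocity response of a forced system. To our knowledge, (1) remains the best available description of the plateau.

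In the present paper we remove the assumptions behind (1) and ask how low the plateau can be made. The main results are the exact limit (12)–(13) and the bounds (24) and (29)–(30) for holders with several modes. The tools are classical: energy comparison for monotone friction laws [11], the duality of the Markov moment problem [12], and inequalities of Fejér [13] and Nazarov [14].

## 2 Model of the holder and the contact

By the *holder* we mean the pin together with everything attached to it. It has $d$ in-plane degrees of freedom $q$ and symmetric mass, damping and stiffness matrices $M,C,K$. Here $M$ and $K$ are positive definite and $C$ is positive semidefinite. The displacement of the tip is $b^Tq$, with $b\ne0$. A massless spring of stiffness $k_{x,c}$ joins the tip to the contact point.

In the frame of the drive, the substrate moves with velocity $v_0>0$. The tangential force $F_x$ and the slip velocity $v_s$ obey

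$$M\ddot q+C\dot q+Kq=bF_x,\qquad v_s=v_0-b^T\dot q-\dot F_x/k_{x,c}. \tag{2}$$

Coulomb's law with a constant coefficient $\mu_0$ holds at the contact point. The normal force $F_N\ge0$ is prescribed, Lipschitz continuous, $2\pi/\omega$-periodic and not identically zero. The main example is the *harmonic load* $F_N=F_{N,0}\max(1+a\cos\omega t,0)$, for which the slider jumps if $a>1$.

The model of [8] is the case $d=1$, $C=0$, with mass $m$ and stiffness $k_x$. Undamped modes with a node at the tip do not interact with the contact and are discarded.

## 3 Qualitative analysis

An undamped mode cannot sustain a steady force at its own frequency, because its energy would grow faster than the drive can supply it. The friction force must therefore lose that harmonic. This suggests the following cases, which are established in Section 5.

A. If no harmonic of the load meets an undamped mode, the force can follow the load, and a critical velocity exists.

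B. If a harmonic of the load meets such a mode, the force must fall below the Coulomb limit during part of the cycle, at any velocity.

C. This shortfall has harmonics of its own. Modes tuned to them restrict the force further, even if the load does not contain those frequencies.

D. If the *stuck* system can vibrate freely at a harmonic, the force can acquire that harmonic without slip. This raises friction at low velocities.

## 4 Dimensionless formulation and basic estimates

We use the time $\tau=\omega t$, a reference mass $m$, the force unit $\mu_0F_{N,0}$ and the velocity unit $\mu_0F_{N,0}/(m\omega)$. With $n=F_N/F_{N,0}$ and $\kappa=k_{x,c}/(m\omega^2)$, the equations become

$$Mq''+Cq'+Kq=bf,\qquad s=v-b^Tq'-f'/\kappa, \tag{3}$$

$$|f|\le n,\qquad fs=n|s|. \tag{4}$$

A *motion* is any solution for $\tau\ge0$ with $q'$ and $f$ locally absolutely continuous. The rigid contact $\kappa=\infty$ is included. In that case terms with $1/\kappa$ are dropped and $f$ need only be measurable.

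We do not assume that motions become periodic. Let $\langle\cdot\rangle_L$ be the mean over the first $L$ periods. The functions $L^{-1}\sum_{l<L}f(\tau+2\pi l)$ are bounded by $n$. Every sequence $L\to\infty$ therefore has a subsequence along which they converge weak-\* to a periodic function $\bar f$ with $|\bar f|\le n$.

For periodic $h$ we write $\langle fh\rangle=\lim\langle fh\rangle_L=\langle\bar fh\rangle$. Fourier coefficients are denoted by a subscript, so $f_k=\langle fe^{-ik\tau}\rangle$. The reduced COF is

$$\mu=\mu_{\rm macro}/\mu_0=\langle f\rangle/\langle n\rangle .$$

All estimates below hold for every motion and every such limit.

For integers $k\ne0$, define the impedance and, where it is invertible, the mobilities

$$Z_k=C+i(kM-K/k),\qquad G_k=b^TZ_k^{-1}b,\qquad Y_k=G_k+ik/\kappa. \tag{5}$$

If $Z_ky=0$, then $y^*Cy=0$, so $Cy=0$ and $Ky=k^2My$. Thus $y$ is an undamped mode of frequency $k$. The set $R$ of such $k\ge1$, the *resonant harmonics*, has at most $d$ elements.

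For the model of [8], with its parameters $\alpha=k_x/(m\omega^2)$ and $\beta=\alpha+\kappa$,

$$Y_k=\frac{ik(\beta-k^2)}{(\alpha-k^2)(\beta-\alpha)}. \tag{6}$$

### Energy and harmonics of the force

The energy $E=\frac12q'^TMq'+\frac12q^TKq+f^2/(2\kappa)$ satisfies $E'=vf-n|s|-q'^TCq'$. Hence $q$ and $q'$ are $O(\tau^{1/2})$, and

$$\limsup\,\langle n|s|+q'^TCq'\rangle_L\le v\langle f\rangle. \tag{7}$$

Multiply the first equation of (3) by $e^{-ik\tau}$, average, and integrate by parts. The boundary terms tend to zero, so

$$Z_k\langle q'e^{-ik\tau}\rangle_L\to bf_k .$$

For $k\in R$, multiply this by the transposed mode $y^T$. Since $y^TZ_k=0$ and $y^Tb\ne0$, we find

$$f_k=0\qquad(k\in R). \tag{8}$$

For $k\ge1$ outside $R$, the $k$-th harmonic of $q'$ tends to $z=Z_k^{-1}bf_k$, and that of $s$ tends to $-Y_kf_k$. Moreover $z^*Cz=\operatorname{Re}G_k\,|f_k|^2$. Equation (7) and Bessel's inequality now give

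$$n_{\min}|Y_k||f_k|\le v\langle f\rangle,\qquad 2\operatorname{Re}G_k\,|f_k|^2\le v\langle f\rangle. \tag{9}$$

### Comparison with trial forces

A *trial force* is a periodic function $\varphi$ of bounded variation with $|\varphi|\le n$ and $\varphi_k=0$ for $k\in R$. The holder has a periodic response $q_\varphi$ to it, with tip velocity

$$G\varphi=\sum_{k\ne0}G_k\varphi_ke^{ik\tau}.$$

Resonant terms are omitted from the sum. This velocity is bounded because $G_k=O(1/k)$.

Let $E_\varphi\ge0$ be the kinetic and elastic energy of the holder evaluated on $q-q_\varphi$. By (4), $(f-\varphi)s\ge0$. Therefore

$$E_\varphi'\le(f-\varphi)(b^Tq'-G\varphi)\le(f-\varphi)(v-G\varphi)-(f-\varphi)f'/\kappa .$$

Integration by parts gives $\int(f-\varphi)f'\,d\tau=\int f\,d\varphi+O(1)$. Averaging, we obtain

$$\langle(f-\varphi)(v-G\varphi)\rangle\ge-\frac{n_{\max}\operatorname{Var}\varphi}{2\pi\kappa}, \tag{10}$$

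where Var is the variation over one period.

If $\varphi$ is Lipschitz, we keep the exact term $\langle f\varphi'\rangle=\langle(f-\varphi)\varphi'\rangle$ instead of estimating it. With $Y\varphi=G\varphi+\varphi'/\kappa$, this gives

$$\langle(f-\varphi)(v-Y\varphi)\rangle\ge0. \tag{11}$$

## 5 Results and analysis

### The high-velocity limit for an arbitrary holder

Let $P$ be the space of real trigonometric polynomials with zero mean and harmonics in $R$. For $p\in P$, Eq. (8) gives

$$\langle f\rangle=\langle f(1-p)\rangle\le\langle n|1-p|\rangle .$$

Hence $\mu$ never exceeds

$$\mu_\infty=\min_{p\in P}\frac{\langle n\,|1-p|\rangle}{\langle n\rangle}. \tag{12}$$

The minimum is attained at some $p^*$, because $\langle n|p|\rangle$ is a norm on the finite-dimensional space $P$.

The polynomial $1-p^*$ has mean one, so it has finitely many zeros per period. We may therefore differentiate under the average at the minimum. This shows that

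$$\varphi^*=n\operatorname{sign}(1-p^*)$$

is orthogonal to $P$, so it is a trial force. Its mean is $\langle\varphi^*\rangle=\langle\varphi^*(1-p^*)\rangle=\mu_\infty\langle n\rangle$. Inserting $\varphi^*$ in (10), we arrive at the central result:

$$\boxed{\;\mu_\infty-\frac Bv\le\mu\le\mu_\infty\quad\text{for all }v>0\;} \tag{13}$$

with

$$B=\frac1{\langle n\rangle}\left(2\langle n|G\varphi^*|\rangle+\frac{n_{\max}\operatorname{Var}\varphi^*}{2\pi\kappa}\right).$$

The limit depends only on the load and on the set $R$. Masses, mode shapes, contact stiffness and initial conditions do not enter it.

The same argument gives $\langle\varphi\rangle\le\mu_\infty\langle n\rangle$ for every trial force. Thus $\mu_\infty\langle n\rangle$ is also the largest mean of a trial force.

Suppose that $n$ has a resonant harmonic. Choose $p\in P$ with $\langle np\rangle>0$ and scale it so that $p<1$. Then (12) gives $\mu_\infty<1$.

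Otherwise $n$ is itself a trial force. Since $\bar f\le n$, Eq. (11) forces

$$\mu=1\quad\text{for }v>v^*=\operatorname{ess\,sup}Yn. \tag{14}$$

Consequently, **a critical velocity exists if and only if the load has no resonant harmonic**. For the harmonic load with $a\le1$ we have $v^*=a|Y_1|$. With (6), this is the critical velocity of [8].

In the rest of Section 5 the load is harmonic with $0<a\le1$, unless stated otherwise. Then $\langle n\rangle=1$.

### One resonance

Let $R=\{1\}$. The force $\varphi=n\operatorname{sign}(\cos\theta-\cos\tau)$ has no first harmonic when

$$2\sin\theta+a(\theta+\sin\theta\cos\theta)=\pi a/2. \tag{15}$$

The left side increases on $[0,\pi/2]$ from $0$ to $2+\pi a/2$, so there is one root $\theta_\infty$ inside this interval.

For $p=\cos\tau/\cos\theta_\infty$ we have $\langle\varphi\rangle=\langle\varphi(1-p)\rangle=\langle n|1-p|\rangle$. The left side is at most $\mu_\infty$ and the right side is at least $\mu_\infty$. Hence

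$$\mu_\infty=1-\frac2\pi(\theta_\infty+a\sin\theta_\infty). \tag{16}$$

Using (15), this can be rewritten as

$$\mu_\infty=1-\frac a2-\frac2\pi\int_0^{\theta_\infty}n\,(1-\cos\tau)\,d\tau=1-\frac a2-\frac{\pi^2a^3}{192}+O(a^4). \tag{17}$$

The approximation (1) is thus a strict upper bound at every velocity and contact stiffness. At $a=1$ the exact plateau is $0.486$.

### Damping and detuning

Now let $R$ be empty and write $G_1=\Gamma e^{i\psi}$. Passivity gives $|\psi|\le\pi/2$. Near a lightly damped resonance $\Gamma$ is large, while $g=\sup_{k\ge2}|G_k|$ and $1/\kappa$ stay bounded. For one mode with damping $c$,

$$\Gamma=[c^2+(\alpha-1)^2]^{-1/2},\qquad \tan\psi=(\alpha-1)/c.$$

We seek the law of friction as a function of $V=v/\Gamma$.

Take $\varphi=-n$ for $|\tau-\gamma|<\theta$ and $\varphi=n$ elsewhere. Direct integration gives, for $\Phi=2\varphi_1$,

$$e^{i\gamma}\Phi=U\cos\gamma-S+iW\sin\gamma,$$

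$$S=\frac4\pi\sin\theta,\qquad U=a\Big(1-\frac{2\theta+\sin2\theta}\pi\Big),\qquad W=a\Big(1-\frac{2\theta-\sin2\theta}\pi\Big). \tag{18}$$

We require $e^{i\gamma}\Phi=\rho e^{-i\psi}$ with $\rho\ge0$, so that the first harmonic of $G\varphi$ is $\Gamma\rho\cos(\tau-\gamma)$. This means $U\cos\gamma=S+\rho\cos\psi$ and $W\sin\gamma=-\rho\sin\psi$. Eliminating $\gamma$,

$$\Big(\frac{S+\rho\cos\psi}U\Big)^2+\Big(\frac{\rho\sin\psi}W\Big)^2=1. \tag{19}$$

For $0\le\theta\le\theta_\infty$, Eq. (15) gives $S\le U$, with equality only at $\theta_\infty$. The quadratic (19) therefore has one root $\rho\ge0$, which is continuous in $\theta$. With $\Lambda=\langle\varphi\rangle$, we define the curve

$$V=\rho\cos\theta,\qquad \Lambda=1-\frac2\pi\Big(\theta+a\sin\theta\,\frac{S+\rho\cos\psi}{U}\Big). \tag{20}$$

It joins $(V,\Lambda)=(a,1)$ to $(0,\mu_\infty)$, with $\mu_\infty$ from (16). By construction, $\sigma=V-\rho\cos(\tau-\gamma)$ satisfies $\varphi\sigma=n|\sigma|$.

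For two different values of $\theta$, the forces differ on a set of positive measure. Denoting differences by $\Delta$, we find

$$0<\langle\Delta\varphi\,\Delta\sigma\rangle=\Delta V\,\Delta\Lambda-\tfrac12\cos\psi\,|\Delta\Phi|^2 .$$

Hence $\Delta V\Delta\Lambda>0$, and (20) is the graph of a continuous increasing function $\Lambda(V)$. For $V\ge a$ we put $\Lambda=1$, $\varphi=n$ and $\sigma=V-a\cos(\tau+\psi)\ge0$.

To compare this curve with the true motion at $v=\Gamma V$, insert in (10) the force belonging to any $\tilde V\ge0$. Then

$$v-G\varphi=\Gamma(V-\tilde V)+\Gamma\sigma-r,$$

where $r$ contains the harmonics $|k|\ge2$ of $G\varphi$. We use three bounds:

- $(f-\varphi)\sigma\le0$, because $\varphi\sigma=n|\sigma|$.
- $|\langle(f-\varphi)r\rangle|\le2g\langle n^2\rangle\le3g$, by Parseval's identity.
- $n_{\max}\le2$ and $\operatorname{Var}\varphi\le12$.

They give $\Gamma(V-\tilde V)(\mu-\Lambda(\tilde V))\ge-D$ with $D=3g+4/\kappa$. Choosing $\tilde V=V\pm\delta$ with $0<\delta\le V$, we obtain

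$$\Lambda(V-\delta)-\frac D{\Gamma\delta}\le\mu\le\Lambda(V+\delta)+\frac D{\Gamma\delta}. \tag{21}$$

With $\delta=\Gamma^{-1/2}$, this proves that **$\mu\to\Lambda(V)$ as $\Gamma\to\infty$**, for every fixed $V>0$ and $\psi$.

At exact tuning, $\psi=0$ and $\rho=U-S$. For the detuned undamped model of [8], $\psi=\pm\pi/2$ and $\rho=W\sqrt{1-S^2/U^2}$.

### Several resonances

Let $R=\{1,\dots,d\}$, as for $M=I$, $C=0$, $K=\operatorname{diag}(1,4,\dots,d^2)$ and $b=(1,\dots,1)^T$.

Fejér [13] proved that a nonnegative trigonometric polynomial $w$ of degree at most $d$ and mean one satisfies

$$|\langle w\cos\tau\rangle|\le\cos\frac{\pi}{d+2},\qquad w\le d+1,$$

and that the first bound is attained with either sign. Taking for $1-p$ the extremal polynomial with the negative sign, we obtain from (12) and (13)

$$\mu\le1-a\cos\frac\pi{d+2}\quad\text{for all }v>0. \tag{22}$$

The factor $1/2$ in (1) is the first member, $\cos(\pi/3)$, of this sequence.

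The coefficient in (22) is exact as $a\to0$. To see this, write

$$\mu_\infty=1-a\langle p^*\cos\tau\rangle+2\langle n\,(p^*-1)_+\rangle .$$

Since $\mu_\infty\le1$, the minimizers stay bounded as $a\to0$, and the last term is $O(a)$. Every limit of $1-p^*$ is therefore nonnegative. Fejér's bound and (22) then give $(1-\mu_\infty)/a\to\cos(\pi/(d+2))$.

Next we bound what any other holder can achieve. For an integer $j\ge1$, put $\chi=\pi/(2j)$, $u=\tau-\pi$ and

$$\varphi^{(j)}=1-a\cos\chi-\frac aj\sin\chi\,\cos ju. \tag{23}$$

We claim that $|\varphi^{(j)}|\le n$ for $a\le0.97$. For $j=1$ we have $\varphi^{(1)}=n$. For $j\ge2$, we have $n-\varphi^{(j)}=ah(u)$ with the even function

$$h=\cos\chi-\cos u+j^{-1}\sin\chi\cos ju .$$

It satisfies $h(\chi)=0$ and $h'=\sin u-\sin\chi\sin ju$. There are three ranges:

- On $(0,\chi)$, the ratio $\sin ju/\sin u$ decreases to $1/\sin\chi$, so $h'<0$.
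- On $(\chi,\pi-\chi)$, we have $\sin u>\sin\chi$, so $h'>0$.
- On $[\pi-\chi,\pi]$, we have $h\ge2\cos\chi-1/j>0$.

Thus $\varphi^{(j)}\le n$. In the other direction,

$$n+\varphi^{(j)}\ge2-a\,(1+\cos\chi+j^{-1}\sin\chi).$$

The bracket equals $1+3\sqrt2/4<2.061$ for $j=2$ and is at most $1+\sqrt{10}/3<2.061$ for $j\ge3$. This proves the claim.

A holder with $d$ degrees of freedom has a nonresonant harmonic $j\le d+1$. For this $j$, Eq. (23) is a trial force, so $\mu_\infty\ge1-a\cos\chi$. Together with (22), the lowest plateau over all such holders satisfies, for $a\le0.97$,

$$\boxed{\;1-a\cos\frac\pi{2d+2}\le\inf_{\text{holders}}\mu_\infty\le1-a\cos\frac\pi{d+2}\;} \tag{24}$$

**Friction at all velocities can therefore be kept within $O(d^{-2})$ of the static value $1-a$, and no holder achieves a better order.**

The gain survives imperfect tuning and damping. For any holder, Fejér's polynomial has $|w_k|\le1$, so $\langle f\rangle\le\langle nw\rangle+2\sum_{k=1}^d|f_k|$. For $a<1$, Eq. (9) gives

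$$\mu\le1-a\cos\frac\pi{d+2}+\frac{2v}{1-a}\sum_{k=1}^d\frac1{|Y_k|}, \tag{25}$$

where exactly resonant terms are omitted.

### The low-velocity limit

Consider any load with $n_{\min}>0$. Let $A$ be the set of nonresonant $k\ge1$ with $Y_k=0$. It is finite, by the behavior of (5) at large $k$.

Let $\varphi$ consist of a constant and harmonics in $A$, with $|\varphi|\le n$. Then $Y\varphi=0$, and (11) gives $\langle f\rangle\ge\langle\varphi\rangle$ at every velocity.

Conversely, (8) and (9) show that $f_k\to0$ as $v\to0$ for every $k\ge1$ outside $A$. Every weak-\* limit of the functions $\bar f$ is therefore such a $\varphi$. It follows that

$$\lim_{v\to0}\mu=\max\big\{\langle\varphi\rangle/\langle n\rangle:\ |\varphi|\le n,\ \varphi_k=0\text{ for all }k\ge1\text{ outside }A\big\}. \tag{26}$$

If $A$ is empty, this is the familiar value $n_{\min}/\langle n\rangle$.

In the model of [8], however, (6) gives $A=\{j\}$ whenever $\beta=j^2$. For the harmonic load, add the inequalities $\varphi\le n$ at $\tau=\pi\pm\pi/(2j)$. The $j$-th harmonic cancels, leaving $\langle\varphi\rangle\le1-a\cos(\pi/2j)$. The force (23) attains this bound. Thus, for $a\le0.97$,

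$$\lim_{v\to0}\mu=1-a\cos\frac\pi{2j}\qquad(\beta=j^2). \tag{27}$$

The case $j=1$ is the resonant case III of [8]. The cases $j\ge2$ are further exceptions to the starting value $1-a$ stated there.

## 6 Large oscillation amplitudes (jumping)

For $a>1$, contact is maintained for $|\tau|<\theta_c=\arccos(-1/a)$. Equations (12)–(14) remain valid, since they did not require $n>0$.

For $R=\{1\}$, put

$$I(\theta)=\sin\theta+\frac a2(\theta+\sin\theta\cos\theta),\qquad J(\theta)=\theta+a\sin\theta .$$

These are the integrals of $n\cos\tau$ and $n$ from $0$ to $\theta$. The function $I$ increases on $[0,\pi/2]$, and $0<I(\theta_c)<I(\pi/2)$. The argument leading to (16) therefore gives

$$\mu_\infty=1-\frac{2J(\theta_\infty)}{J(\theta_c)},\qquad I(\theta_\infty)=\tfrac12I(\theta_c),\quad 0<\theta_\infty<\frac\pi2. \tag{28}$$

This plateau was known only numerically [8]. It equals $0.318$ at $a=2$ and tends to $0.192$ as $a\to\infty$.

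The clipped load also has a second harmonic, $n_2=a\sin^3\theta_c/(3\pi)\ne0$. A jumping one-mode slider therefore has no critical velocity when driven at *half* its natural frequency either.

Several resonances are much more effective here than in permanent contact. Let $R=\{1,\dots,d\}$, let $T_d$ be the Chebyshev polynomial, and put

$$X(\tau)=\frac{2\sin^2(\tau/2)}{\sin^2(\theta_c/2)}-1 .$$

The trigonometric polynomial $1+T_d(X)$ has degree $d$, is nonnegative, and is at most $2$ during contact. At $\tau=\pi$ it exceeds $\frac12\cot^{2d}(\theta_c/4)$. By Fejér's second bound, its mean is at least $\cot^{2d}(\theta_c/4)/(2d+2)$. Normalizing it to mean one and using it as $1-p$ in (12), we find

$$\boxed{\;\mu\le4(d+1)\tan^{2d}(\theta_c/4)\quad\text{for all }v>0\;} \tag{29}$$

Since $\theta_c<\pi$, **friction at all velocities is exponentially small in the number of tuned modes**. For $a=2$ the bound is $4(d+1)\,3^{-d}$.

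If the modes are damped, we argue as for (25) with the second inequality in (9). This adds $\sum_{k=1}^d[2v/(\langle n\rangle\operatorname{Re}G_k)]^{1/2}$ to the right side of (29).

No family of holders does better than exponential. Nazarov's inequality [14] states that a trigonometric polynomial $w$ with $N$ exponential terms satisfies

$$\sup|w|\le(14/|\Omega|)^{N-1}\sup_\Omega|w|$$

for every set $\Omega$ of normalized measure $|\Omega|>0$.

On the arc $|\tau|\le\pi/3$, of normalized measure $1/3$, we have $n\ge n_{\max}/2\ge\langle n\rangle/2$. The normalized integral of $|1-p^*|$ over this arc is thus at most $2\mu_\infty$. Consequently $|1-p^*|\le12\mu_\infty$ on a subset of measure at least $1/6$. The polynomial $1-p^*$ has at most $2d+1$ terms and mean one. Every holder with $d$ degrees of freedom therefore satisfies

$$\mu_\infty\ge\tfrac1{12}\,84^{-2d}. \tag{30}$$

## 7 Relation to experiment

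No experiments or simulations were performed for this paper. The numbers quoted are evaluations of the formulas. The resonant measurements in [8] showed a roughly constant COF with considerable scatter. This is compatible with a plateau but does not test the small correction in (17). Two larger effects could be tested.

First, for a tuned pin with a large quality factor $Q$, we have $\Gamma=Q$. Friction should rise from the plateau along the curve (20) and reach its ordinary value at

$$v_0\approx Q\mu_0aF_{N,0}/(m\omega).$$

Second, consider a pin of mass $m$ on a spring of stiffness $2m\omega^2$, carrying an auxiliary mass $m/2$ on a spring of stiffness $m\omega^2$. Its natural frequencies are $\omega$ and $2\omega$, and both modes move the pin. By (22), the reduction is at least $a/\sqrt2$, about 41% more than (1) predicts. At $a=1$ the plateau falls from $0.486$ to at most $0.293$, with the same normal excitation.

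## 8 Summary

For a passive linear holder in Coulomb contact, the two ends of the law of friction are governed by two sets of harmonics.

(1) The resonances fix the high-velocity limit (12), which bounds friction at every velocity. For one resonance the limit is given by (16) and (28). With light damping or detuning it becomes the starting point of the curve (20).

(2) In permanent contact, the resonances of the stuck system fix the low-velocity limit (26). This limit can exceed the value set by the smallest normal force.

With $d$ tuned modes, the plateau approaches the static value as $d^{-2}$ in permanent contact and falls exponentially with jumping. These types of decay are optimal, although the constants in our upper and lower bounds differ. The low-velocity limit with jumping is not determined here.

The results assume a constant local COF, a prescribed normal force and a linear holder. The last assumption restricts the usable velocity range, because the vibration must catch up with the substrate in order to reduce friction.
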